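\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newcommand{\Span}[1]{\mathrm{span}\{#1\}}
\newcommand{\C}[1]{\mathcal{C}(#1)}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Lie}{\mathrm{L}}
\newcommand{\Ad}{\mathrm{ad}}
\newcommand{\TX}{\mathcal{T}(\mathcal{X})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Characterization of a Flat Triangular Form\\
Based on the Extended Chained Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gst\"ottner, Kolar and Sch\"oberl characterized the two-input affine input
systems which are static feedback equivalent to an extended chained form with
integrator chains attached to its top variables and, with lengths differing by
one, to its inputs. We give a short, self-contained proof of their theorem. We
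first construct one involutive distribution. The coordinates of all three
subsystems are then obtained from first integrals by repeated differentiation.
\end{abstract}

\section{Introduction}

A control system is flat if its states and inputs can be expressed by a
so-called flat output and finitely many of its time derivatives, see
\citet{FLMR95}. Since flatness is hard to decide in general, it is useful to
characterize normal forms from which a flat output can be read off. This has
been done for the Brunovsk\'y form in \citet{JR80}, for the chained form in
\citet{MR94} and \citet{Mur94}, and for the extended chained form in
\citet{SPR15} and \citet{LNR16}.

In \citet{GKS21}, integrator chains are attached to the top variables and to
the inputs of the extended chained form, the two input chains being equally
long. In \citet{GKS22}, the input chains differ in length by one, which covers
for instance the planar VTOL aircraft. The main theorem of the latter paper is
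our subject. Its proof there, the only complete one known to us, straightens
out a long sequence of involutive distributions and then normalizes the
equations by successive transformations. It rests on two lemmas, six
propositions and two further facts, distinguishes three cases for the upper
integrator chains, and needs separate arguments when one input chain is absent.
A related theorem for three or more inputs is stated, with a sketch of proof,
in \citet{HGS25}.

In this contribution, we prove the theorem in full from two elementary lemmas.
The simplification has two sources. First, a certain involutive distribution
$K$ is constructed before any coordinates are chosen. It settles the three
cases for the upper chains at once, and all the relevant Cauchy characteristic
distributions turn out to be intersections with $K$. Second, the last
involutive distribution generated by the drift and the input vector fields
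contains a vector field $w$ which does not belong to $K$. Differentiation along
$w$ produces the states of the chained subsystem and all of its input
coefficients, so that the equations appear in their final form. No intermediate
system has to be transformed.

Several ingredients are borrowed. The distribution $K$ is the distribution $L$
of \citet{LR12} and \citet{GKS22}. In the latter paper it is obtained after the
upper subsystem has been transformed. In \citet{HGS25}, the existence of such a
distribution is a hypothesis, and flat outputs are read from the sequence which
starts with it, as in Step~3 below. That an involutive subdistribution of
corank one governs a contact system is a theme of \citet{PLR01}, and
Lemma~\ref{lem:hyp} is a one-step version of an argument going back to
\citet{Car14}. Lemma~\ref{lem:diff} is the usual device of feedback
linearization, see \citet{NvdS90}. For the generation of chained coordinates by
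Lie derivatives, see \citet{Mur94} and \citet{Vas06}. What is new here is the
way these ideas are combined. None of the results of these papers is assumed in
the proof.

\section{Notation}

All objects are smooth and defined on an $n$-dimensional manifold
$\mathcal{X}$ with tangent bundle $\TX$. We write $\Lie_v$ for the Lie
derivative along $v$, and $\Ad_v^0w=w$, $\Ad_v^{i+1}w=[v,\Ad_v^iw]$. For a
distribution $D$, we denote by $D^\perp$ its annihilator, by $\overline{D}$ its
involutive closure, by $D^{(0)}=D$, $D^{(i+1)}=D^{(i)}+[D^{(i)},D^{(i)}]$ its
derived flag, and by $\C{D}=\{v\in D:[v,D]\subset D\}$ its Cauchy
characteristic distribution. A \emph{hyperplane} in $D$ is a subdistribution of
corank one. A \emph{first integral} of $D$ is a function $h$ with
$\D h\in D^\perp$. Functions are \emph{independent on $D$} if the restrictions
of their differentials to $D$ are linearly independent. For a single function
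$h$, this means $\D h|_D\neq0$.

We consider affine input systems (AI-systems) with two inputs,
\begin{equation}\label{eq:sys}
  \dot x=a(x)+b_1(x)u^1+b_2(x)u^2 .
\end{equation}
Static feedback equivalence means equivalence under a change of state
coordinates and an invertible affine input transformation with state-dependent
coefficients.

As in \citet{GKS22}, all statements are local and refer to generic points. That
is, we work near a point around which the finitely many distributions that
occur, including sums, intersections and Cauchy characteristics, have constant
dimension. Such points form an open and dense set. Near them, an inclusion
between two of these distributions holds either everywhere or nowhere.

\section{Known Results}

We use three textbook facts. The first is the Frobenius theorem: if $D$ is
involutive, then $D^\perp$ has a local basis consisting of differentials of
first integrals, and every first integral is a function of these. Consequently,
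if $D\subset D'$, any list of first integrals of $D$ which are independent on
$D'$ can be extended to such a list of length $\dim D'-\dim D$. The second is
that $\C{D}$ is always involutive, by the Jacobi identity. The third is
$\Lie_{[v,f]}=\Lie_v\Lie_f-\Lie_f\Lie_v$, which we use in the form
\begin{equation}\label{eq:id}
  \Lie_vh=0\quad\Longrightarrow\quad
  \Lie_v\Lie_fh=\langle\D h,[v,f]\rangle .
\end{equation}

\section{The Triangular Form Based on the Extended Chained Form}

The triangular form consists of three subsystems. The $x_1$-subsystem is made
up of two integrator chains of lengths $n_{1,1},n_{1,2}\geq0$,
\begin{equation}\label{eq:T1}
  \dot x_{1,j}^1=x_{1,j}^2,\quad\dots,\quad
  \dot x_{1,j}^{n_{1,j}}=x_2^j,\qquad j=1,2,
\end{equation}
and has $n_1=n_{1,1}+n_{1,2}$ states. The $x_2$-subsystem has $m\geq3$ states,
\begin{equation}\label{eq:T2}
\begin{aligned}
  \dot x_2^1&=x_{3,2}^1,\\
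  \dot x_2^k&=x_2^{k+1}x_{3,2}^1+a_2^k(x_1,x_2^1,\dots,x_2^{k+1}),
      \qquad k=2,\dots,m-1,\\
  \dot x_2^m&=x_{3,1}^1+g(x_1,x_2)\,x_{3,2}^1 .
\end{aligned}
\end{equation}
The $x_3$-subsystem is made up of two integrator chains of lengths $r\geq1$ and
$r-1$,
\begin{equation}\label{eq:T3}
  \dot x_{3,1}^1=x_{3,1}^2,\ \dots,\ \dot x_{3,1}^{r}=u^1,\qquad
  \dot x_{3,2}^1=x_{3,2}^2,\ \dots,\ \dot x_{3,2}^{r-1}=u^2 .
\end{equation}
For $r=1$, the symbol $x_{3,2}^1$ in \eqref{eq:T2} stands for $u^2$. The
integers $m$ and $r$ are called $n_2$ and $n_3$ in \citet{GKS22}. As there, the
static feedback linearizable case $(m,n_1)=(3,0)$ is excluded.

\subsection{Characterization of the triangular form}

For the system \eqref{eq:sys}, let $D_0=0$, $D_1=\Span{b_1,b_2}$ and
$D_{i+1}=D_i+[a,D_i]$ for $i\geq1$. Let $r$ be the smallest integer for which
$D_{r+1}$ is not involutive. The existence of $r$ is part of the conditions
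below.

\begin{theorem}[\citealp{GKS22}]\label{thm:main}
The system \eqref{eq:sys} is static feedback equivalent to the form
\eqref{eq:T1}--\eqref{eq:T3} if and only if $\dim D_i=2i$ for $i=1,\dots,r+1$,
$\C{D_{r+1}}\neq D_r$, and there is a vector field $b_p\in D_1$ for which
\[
  \Delta_0=D_{r-1}+\Span{\Ad_a^{r-1}b_p},\qquad
  \Delta_1=D_r+\Span{\Ad_a^{r}b_p}
\]
have the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\C{\Delta_1}=\Delta_0$.
\item $\Delta_1$ is not involutive, and $\dim\Delta_1^{(i)}=\dim\Delta_1+i$ for
  $i=1,\dots,m-2$, where $m$ is the smallest integer with
  $\Delta_1^{(m-2)}=\overline{\Delta}_1$.
\item The drift satisfies
  \begin{gather}
    [a,\C{\Delta_1^{(i)}}]\subset\Delta_1^{(i)},\qquad i=1,\dots,m-3,
      \label{eq:comp}\\
    \dim\bigl(\overline{\Delta}_1+[a,\Delta_1^{(m-3)}]\bigr)
      =\dim\overline{\Delta}_1+1.\label{eq:coup}
  \end{gather}
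\item The distributions $G_0=\overline{\Delta}_1$, $G_{i+1}=G_i+[a,G_i]$ are
  involutive.
\item $G_s=\TX$ for some $s$.
\end{enumerate}
If $\overline{\Delta}_1=\TX$, then \eqref{eq:coup}, (d) and (e) are omitted.
This is the case $n_1=0$.
\end{theorem}

It is convenient to number the derived flag of $\Delta_1$ from the top and to
append $D_r$ to it. We set
\begin{equation}\label{eq:flag}
  F_k=\Delta_1^{(m-1-k)}\quad(k=1,\dots,m-1),\qquad F_m=D_r,
\end{equation}
so that $F_1=G_0$ and $F_{m-1}=\Delta_1$. By definition,
$\Delta_1=D_r+[a,\Delta_0]$. Given (a), the conditions \eqref{eq:comp} are
therefore equivalent to
\begin{equation}\label{eq:compF}
  [a,\C{F_k}]\subset F_k,\qquad k=2,\dots,m-1 .
\end{equation}
Condition \eqref{eq:coup} says that $F_1$ is a hyperplane in $F_1+[a,F_2]$.

\subsection{Proof of Theorem \ref{thm:main}}

We need two lemmas. Their proofs take a few lines each and are given in
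Appendix~\ref{ap}. The first one will produce the states of each of the three
subsystems.

\begin{lemma}\label{lem:diff}
Let $A\subset B$ be distributions and let $f$ be a vector field with
$[f,A]\subset B$. If $h^1,\dots,h^p$ are first integrals of $B$, then
$\Lie_fh^1,\dots,\Lie_fh^p$ are first integrals of $A$. If in addition the
$h^j$ are independent on $B+[f,B]$, then the $\Lie_fh^j$ are independent on
$B$.
\end{lemma}

Call a hyperplane $H$ in a distribution $F$ \emph{isotropic} if
$[H,H]\subset F$.

\begin{lemma}\label{lem:hyp}
Let $F$ be a non-involutive distribution.
\begin{enumerate}[label=(\roman*)]
\item If $H\neq H'$ are isotropic hyperplanes in $F$, then $\C{F}=H\cap H'$.
\item If $F$ has an isotropic hyperplane and $\dim F^{(1)}=\dim F+1$, then
  $\C{F}$ has corank two in $F$, and every hyperplane containing $\C{F}$ is
  isotropic.
\end{enumerate}
\end{lemma}

\noindent\textit{\textbf{Necessity.}}
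The conditions are feedback invariant (see Appendix~\ref{ap}), so we may assume
that the system is in the form \eqref{eq:T1}--\eqref{eq:T3}. Put
\[
  w=\partial_{x_2^1}+\sum_{k=2}^{m-1}x_2^{k+1}\partial_{x_2^k}
     +g\,\partial_{x_2^m},\qquad
  K_k=\Span{\partial_{x_3},\partial_{x_2^{k+1}},\dots,\partial_{x_2^m}},\qquad
  F_k=K_k+\Span{w}
\]
for $k=1,\dots,m$. The computation will show that these $F_k$ agree with
\eqref{eq:flag}.

For $i<r$, the distribution $D_i$ is spanned by the coordinate vector fields of
the last $i$ states of each chain in \eqref{eq:T3}, and $D_r=F_m$. Since $w$
does not depend on $x_3$, the $D_i$ with $i\leq r$ are involutive and have
dimension $2i$. The choice $b_p=b_1$ gives $\Delta_0=K_m$ and
$\Delta_1=F_{m-1}$. For $j=3,\dots,m$, the equations show that
\[
  [\partial_{x_2^j},w]\equiv\partial_{x_2^{j-1}}
     \mod\Span{\partial_{x_2^m}},\qquad
  [\partial_{x_2^j},a]\in K_{j-2}.
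\]
The first relation gives $F_k^{(1)}=F_{k-1}$ for $k=2,\dots,m-1$, and
Lemma~\ref{lem:hyp}(i) gives $\C{F_k}=K_k\cap F_{k+1}=K_{k+1}$. As
$F_1=\Span{\partial_{x_2},\partial_{x_3}}$ is involutive, (a) and (b) hold. The
second relation, together with $[a,K_m]\subset F_{m-1}$, gives
$[a,K_{k+1}]\subset F_k$ for $k=1,\dots,m-1$, and hence \eqref{eq:compF}.
Moreover,
\[
  [w,a]\equiv\partial_{x_{1,1}^{n_{1,1}}}+x_2^3\,\partial_{x_{1,2}^{n_{1,2}}}
  \mod F_1,
\]
where the terms belonging to empty chains are dropped. So if $n_1\geq1$, then
$[a,w]\notin F_1$, and \eqref{eq:coup} follows from $[a,K_2]\subset F_1$. The
distribution $G_i$ arises from $F_1$ by adding the coordinate vector fields of
the last $i$ states of each chain in \eqref{eq:T1} (all of them, if the chain
is shorter). This gives (d) and (e).

It remains to examine $D_{r+1}=F_{m-1}+\Span{[a,w]}$. The vector field
$v=\partial_{x_{3,1}^1}$ lies in $\C{F_{m-1}}$, whereas
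\[
  [v,[a,w]]=[[v,a],w]=[\partial_{x_2^m},w]\notin F_{m-1}.
\]
Hence $[a,w]\notin F_{m-1}$ and $\dim D_{r+1}=2r+2$. Suppose that
$w\in\C{D_{r+1}}$. Then $D_{r+1}$ contains $[\partial_{x_2^m},w]$, so
$D_{r+1}=F_{m-2}$ by dimension. For $m\geq4$ this contradicts
$w\notin K_{m-1}=\C{F_{m-2}}$. For $m=3$ we have $n_1\geq1$, and it contradicts
$[a,w]\notin F_1$. Thus $w\in D_r$ is not characteristic for $D_{r+1}$. This
shows both that $D_{r+1}$ is not involutive and that $\C{D_{r+1}}\neq D_r$.

\medskip
\noindent\textit{\textbf{Sufficiency.}}
Assume the conditions of the theorem. Since $\Delta_1=D_r+[a,\Delta_0]$ is not
involutive, we have $\Delta_1\neq D_r$ and $\Delta_0\neq D_{r-1}$. So in
$D_{r-1}\subset\Delta_0\subset D_r\subset\Delta_1$ each distribution is a
hyperplane in the next. Together with (b), this shows that $F_{k+1}$ is an
isotropic hyperplane in $F_k$ for $k=1,\dots,m-1$. The distributions $F_1$ and
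$F_m$ are involutive, and the other $F_k$ are not.

\paragraph{Step 1:}
\emph{There is an involutive hyperplane $K$ in $F_2$ with $[a,K]\subset F_1$.}

Lemma~\ref{lem:hyp}(ii) applies to $F_2$, which has the isotropic hyperplane
$F_3$. If $F_1\neq\TX$, let
\[
  K=\{v\in F_2:[a,v]\in F_1\}.
\]
The map $v\mapsto[a,v]\bmod F_1$ on $F_2$ is linear over functions and has rank
one by \eqref{eq:coup}, so $K$ is a hyperplane. It contains $\C{F_2}$ by
\eqref{eq:compF}, and therefore $[K,K]\subset F_2$. For $v,v'\in K$, the
involutivity of $F_1$ gives
\[
  [a,[v,v']]=[[a,v],v']+[v,[a,v']]\in F_1,
\]
so $[v,v']\in K$. If $F_1=\TX$, choose a first integral $\psi$ of $\C{F_2}$
with $\D\psi|_{F_2}\neq0$ and let $K=F_2\cap\ker\D\psi$. Again $K$ is a
hyperplane containing $\C{F_2}$. So $[K,K]$ lies in $F_2$, and it also lies in
$\ker\D\psi$.

\paragraph{Step 2:}
\emph{We have $D_r\not\subset K$. The distributions $K_k=K\cap F_k$,
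$k=2,\dots,m$, are involutive hyperplanes in $F_k$, and}
\begin{equation}\label{eq:K}
  K_{k+1}=\C{F_k},\qquad k=2,\dots,m-1 .
\end{equation}

We argue by induction, starting from $K_2=K$. Let $k\leq m-1$, and suppose that
$K_k$ is an involutive hyperplane in $F_k$ and that $F_{k+1}\not\subset K$.
Then $K_k$ and $F_{k+1}$ are distinct isotropic hyperplanes in $F_k$. By
Lemma~\ref{lem:hyp}(i), $\C{F_k}=K_k\cap F_{k+1}=K_{k+1}$, and this is an
involutive hyperplane in $F_{k+1}$.

It remains to check that $F_{k+1}\not\subset K$. For $k\leq m-2$ this holds
because the involutive closure of $F_{k+1}$ is $F_1$. For $k=m-1$, suppose that
$F_m=D_r\subset K$. Then $D_r=K_{m-1}$ by dimension. We have
$[a,K_{m-1}]\subset F_{m-2}$, by Step~1 if $m=3$, and by \eqref{eq:compF} and
the preceding induction step if $m\geq4$. So $D_{r+1}\subset F_{m-2}$, and
equality holds since both have dimension $2r+2$. For $m=3$ this makes $D_{r+1}$
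involutive, and for $m\geq4$ it gives $\C{D_{r+1}}=K_{m-1}=D_r$. Both are
excluded by assumption.

Note that $K_m=\Delta_0$, by \eqref{eq:K} and (a).

\paragraph{Step 3:} \emph{The $x_1$-subsystem.}

Put $G_{-1}=K$, and take $s=0$ if $G_0=\TX$. The distributions
$G_{-1}\subset G_0\subset\dots\subset G_s=\TX$ are involutive and satisfy
$[a,G_{i-1}]\subset G_i$ for $i\geq0$. For $i=s,\dots,0$ we choose a list $S_i$
of $\dim G_i-\dim G_{i-1}$ first integrals of $G_{i-1}$ which are independent
on $G_i$. We start with $S_{s+1}$ empty. By Lemma~\ref{lem:diff} with
$(A,B,f)=(G_{i-1},G_i,a)$, the functions $\Lie_ah$, $h\in S_{i+1}$, are first
integrals of $G_{i-1}$ which are independent on $G_i$. We extend them to the
list $S_i$.

As $K$ has corank two in $G_0$, the list $S_0$ consists of two functions, which
we call $x_2^1$ and $x_2^2$. Since $\Lie_a$ maps $S_{i+1}$ injectively into
$S_i$, the functions in $S_s,\dots,S_1$ form two chains, possibly empty, which
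lead to $x_2^1$ and $x_2^2$. These functions are the states $x_1$. They are
first integrals of $G_0\supset D_1$, so their time derivatives are given by
$\Lie_a$, and \eqref{eq:T1} holds. By construction, $\D x_1$ is a basis of
$F_1^\perp$, and $\D x_1,\D x_2^1,\D x_2^2$ is a basis of $K^\perp$.

\paragraph{Step 4:} \emph{The $x_2$-subsystem.}

Choose $w\in D_r$ with $w\notin K$. Since $w\in F_1$, one of $\Lie_wx_2^1$ and
$\Lie_wx_2^2$ is nonzero. After renumbering the two chains and rescaling $w$,
we have $\Lie_wx_2^1=1$. For $k\geq2$ it follows that
\[
  F_k=K_k\oplus\Span{w},\qquad K_k=F_k\cap\ker\D x_2^1,
\]
and we define $K_1$ by the second formula. By \eqref{eq:id}, $\D x_2^1$
annihilates $[w,K_k]$. Since $[w,K_k]\subset F_k^{(1)}$, we obtain
\[
  [w,K_m]\subset K_m,\qquad K_k+[w,K_k]=K_{k-1}\quad(k=2,\dots,m-1).
\]
Equality holds in the second relation because $K_k$ is involutive and $F_k$ is
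not. Now define
\begin{equation}\label{eq:x2}
  x_2^{k+1}=\Lie_wx_2^k\quad(k=2,\dots,m-1),\qquad g=\Lie_wx_2^m .
\end{equation}
The function $x_2^2$ is a first integral of $K_2$ and independent on $K_1$. By
Lemma~\ref{lem:diff} with $(A,B,f)=(K_{k+1},K_k,w)$ and induction, each
$x_2^{k+1}$ is a first integral of $K_{k+1}$ and independent on $K_k$. Hence
\begin{equation}\label{eq:Kperp}
  \D x_1,\D x_2^1,\dots,\D x_2^k\ \text{ is a basis of }K_k^\perp,
  \qquad k=2,\dots,m .
\end{equation}
The same lemma with $A=B=K_m$ shows that $g$ is a first integral of $K_m$, that
is, $g=g(x_1,x_2)$.

Let $x_2^{m+1}$ stand for $g$, and for $k=2,\dots,m$ put
\[
  \eta^k=\D x_2^k-x_2^{k+1}\D x_2^1,\qquad a_2^k=\langle\eta^k,a\rangle .
\]
The form $\eta^k$ annihilates $K_k$ and $w$, hence $F_k$, and in particular
$b_1$ and $b_2$. Along the system we therefore have
\begin{equation}\label{eq:dyn}
  \dot x_2^k=x_2^{k+1}\dot x_2^1+a_2^k,\qquad k=2,\dots,m .
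\end{equation}
If a vector field $v$ annihilates $x_2^1$, $x_2^k$ and $x_2^{k+1}$, then
\eqref{eq:id} gives
\begin{equation}\label{eq:drift}
  \Lie_va_2^k=\Lie_v\Lie_ax_2^k-x_2^{k+1}\Lie_v\Lie_ax_2^1
  =\langle\eta^k,[v,a]\rangle .
\end{equation}
For $k\leq m-1$ this applies to all $v\in K_{k+1}=\C{F_k}$, and the right-hand
side vanishes by \eqref{eq:compF}. By \eqref{eq:Kperp}, $a_2^k$ is thus a
function of $x_1,x_2^1,\dots,x_2^{k+1}$.

\paragraph{Step 5:} \emph{The $x_3$-subsystem and the feedback.}

Put $y=a_2^m$. For $k=m$, formula \eqref{eq:drift} applies to all
$v\in K_m=\Delta_0$. If $v\in D_{r-1}$, then $[v,a]\in D_r=F_m$, so $y$ is a
first integral of $D_{r-1}$. Next take $v=\Ad_a^{r-1}b_p$, for which
$F_{m-1}=F_m+\Span{[a,v]}$. The form $\eta^m$ vanishes on $F_m$, but not on
$F_{m-1}$, since it agrees with $\D x_2^m$ on $K_{m-1}$. So $\Lie_vy\neq0$,
while $\Lie_vx_2^1=0$ and $\Lie_wx_2^1=1$. Thus $y$ and $x_2^1$ are first
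integrals of $D_{r-1}$ which are independent on $D_r$.

Applying Lemma~\ref{lem:diff} with $(A,B,f)=(D_{i-1},D_i,a)$ for
$i=r-1,\dots,1$, we find that the pair
\begin{equation}\label{eq:pairs}
  \bigl(\Lie_a^jy,\ \Lie_a^jx_2^1\bigr),\qquad j=0,\dots,r-1,
\end{equation}
consists of first integrals of $D_{r-1-j}$ which are independent on $D_{r-j}$.
Define
\[
  x_{3,1}^j=\Lie_a^{j-1}y\quad(j=1,\dots,r),\qquad
  x_{3,2}^j=\Lie_a^jx_2^1\quad(j=1,\dots,r-1).
\]
The differential $\D y$ extends the basis $\D x_1,\D x_2$ of $\Delta_0^\perp$
to a basis of $D_{r-1}^\perp$. The pairs \eqref{eq:pairs} with $j\geq1$ extend
it successively to bases of $D_{r-2}^\perp,\dots,D_0^\perp$. Hence
$(x_1,x_2,x_3)$ is a coordinate system.

For $j<r-1$, the pair \eqref{eq:pairs} is annihilated by $D_1$, so its time
derivative is the next pair. The last pair is independent on $D_1$, so its time
derivative is an invertible affine function of $(u^1,u^2)$, which we take as
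the new input. This gives \eqref{eq:T3} and $\dot x_2^1=x_{3,2}^1$, and
\eqref{eq:dyn} becomes \eqref{eq:T2}. The excluded case $(m,n_1)=(3,0)$ does
not arise, since it would give $n=2r+2$ and $D_{r+1}=\TX$. \qed

\section{Example}

The planar VTOL aircraft is described by
\[
\begin{aligned}
  \dot x&=v_x, &\qquad \dot v_x&=-u^1\sin\theta+\epsilon u^2\cos\theta,\\
  \dot z&=v_z, & \dot v_z&=u^1\cos\theta+\epsilon u^2\sin\theta-1,\\
  \dot\theta&=\omega, & \dot\omega&=u^2 .
\end{aligned}
\]
In \citet{GKS22} it is verified that the conditions of Theorem~\ref{thm:main}
hold with $r=1$, $m=3$, $b_p=b_2$ and $G_1=\TX$, and that $G_0$ has the first
integrals
\[
  x_{1,1}^1=z+\epsilon\cos\theta,\qquad x_{1,2}^1=\epsilon\sin\theta-x .
\]
The rest of the transformation requires only differentiation. Step~3 gives
$x_2^1=v_z-\epsilon\omega\sin\theta$ and $x_2^2=\epsilon\omega\cos\theta-v_x$.
Where $\cos\theta\neq0$, we can take
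$w=b_1/\cos\theta=\partial_{v_z}-\tan\theta\,\partial_{v_x}$, and Steps~4 and~5
yield
\[
  x_2^3=\Lie_wx_2^2=\tan\theta,\qquad g=0,\qquad
  a_2^2=\tan\theta,\qquad x_{3,1}^1=\frac{\omega}{\cos^2\theta}.
\]
With the new inputs $\tilde u^1=\dot x_{3,1}^1$ and $\tilde u^2=\dot x_2^1$,
the system reads
\[
  \dot x_{1,1}^1=x_2^1,\quad \dot x_{1,2}^1=x_2^2,\qquad
  \dot x_2^1=\tilde u^2,\quad \dot x_2^2=x_2^3\tilde u^2+x_2^3,\quad
  \dot x_2^3=x_{3,1}^1,\qquad \dot x_{3,1}^1=\tilde u^1,
\]
in agreement with the representation found in that paper.

\begin{thebibliography}{99}

\bibitem[Cartan(1914)]{Car14}
Cartan, \'E. (1914). Sur l'\'equivalence absolue de certains syst\`emes
d'\'equations diff\'erentielles et sur certaines familles de courbes.
\emph{Bulletin de la Soci\'et\'e Math\'ematique de France}, 42, 12--48.

\bibitem[Fliess et~al.(1995)]{FLMR95}
Fliess, M., L\'evine, J., Martin, P., \& Rouchon, P. (1995). Flatness and
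defect of non-linear systems: introductory theory and examples.
\emph{International Journal of Control}, 61(6), 1327--1361.

\bibitem[Gst\"ottner et~al.(2021)]{GKS21}
Gst\"ottner, C., Kolar, B., \& Sch\"oberl, M. (2021). On a flat triangular form
based on the extended chained form. \emph{IFAC-PapersOnLine}, 54(9).
arXiv:2002.01203.

\bibitem[Gst\"ottner et~al.(2022)]{GKS22}
Gst\"ottner, C., Kolar, B., \& Sch\"oberl, M. (2022). A structurally flat
triangular form based on the extended chained form. \emph{International Journal
of Control}, 95(5), 1144--1163. arXiv:2007.09935.

\bibitem[Hartl et~al.(2025)]{HGS25}
Hartl, G., Gst\"ottner, C., \& Sch\"oberl, M. (2025). A flat triangular
structure based on a multi-chained form. arXiv:2510.26632.

\bibitem[Jakubczyk and Respondek(1980)]{JR80}
Jakubczyk, B., \& Respondek, W. (1980). On linearization of control systems.
\emph{Bulletin de l'Acad\'emie Polonaise des Sciences, S\'erie des Sciences
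Math\'ematiques}, 28, 517--522.

\bibitem[Li et~al.(2016)]{LNR16}
Li, S., Nicolau, F., \& Respondek, W. (2016). Multi-input control-affine
systems static feedback equivalent to a triangular form and their flatness.
\emph{International Journal of Control}, 89(1), 1--24. arXiv:1411.6282.

\bibitem[Li and Respondek(2012)]{LR12}
Li, S., \& Respondek, W. (2012). Flat outputs of two-input driftless control
systems. \emph{ESAIM: Control, Optimisation and Calculus of Variations}, 18(3),
774--798.

\bibitem[Martin and Rouchon(1994)]{MR94}
Martin, P., \& Rouchon, P. (1994). Feedback linearization and driftless
systems. \emph{Mathematics of Control, Signals and Systems}, 7, 235--254.

\bibitem[Murray(1994)]{Mur94}
Murray, R.~M. (1994). Nilpotent bases for a class of nonintegrable
distributions with applications to trajectory generation for nonholonomic
systems. \emph{Mathematics of Control, Signals and Systems}, 7, 58--75.

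\bibitem[Nijmeijer and van~der Schaft(1990)]{NvdS90}
Nijmeijer, H., \& van~der Schaft, A.~J. (1990). \emph{Nonlinear Dynamical
Control Systems}. Springer.

\bibitem[Pasillas-L\'epine and Respondek(2001)]{PLR01}
Pasillas-L\'epine, W., \& Respondek, W. (2001). Contact systems and corank one
involutive subdistributions. \emph{Acta Applicandae Mathematicae}, 69,
105--128.

\bibitem[Silveira et~al.(2015)]{SPR15}
Silveira, H.~B., Pereira da Silva, P.~S., \& Rouchon, P. (2015). A flat
triangular form for nonlinear systems with two inputs: necessary and sufficient
conditions. \emph{European Journal of Control}, 22, 17--22. arXiv:1312.3527.

\bibitem[Vassiliou(2006)]{Vas06}
Vassiliou, P.~J. (2006). Efficient construction of contact coordinates for
partial prolongations. \emph{Foundations of Computational Mathematics}, 6,
269--308. arXiv:math/0406234.

\end{thebibliography}

\appendix
\section{Supplements}\label{ap}

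\subsection*{Proof of Lemma \ref{lem:diff}}
By \eqref{eq:id}, $\Lie_v\Lie_fh^j=\langle\D h^j,[v,f]\rangle$ for all
$v\in B$. This vanishes for $v\in A$. If a combination
$\sum_jc_j\,\D\Lie_fh^j$ annihilates $B$ at some point, then by the same
formula $\sum_jc_j\,\D h^j$ annihilates $B+[f,B]$ at that point. Under the
additional assumption, all $c_j$ are therefore zero. \qed

\subsection*{Proof of Lemma \ref{lem:hyp}}
For any $e\in F$, the brackets of vector fields in $\C{F}+\Span{e}$ lie in $F$.
As $F$ is not involutive, $\C{F}$ has corank at least two. If the corank is
two, the same observation shows that every hyperplane containing $\C{F}$ is
isotropic. So in both parts it suffices to find a subdistribution of $\C{F}$
which has corank at most two in $F$.

For (i), $H\cap H'$ will do, because $F=H+H'$. For (ii), write $F=H+\Span{e}$
with $H$ isotropic. The map $v\mapsto[v,e]\bmod F$ on $H$ is linear over
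functions and takes values in the line $F^{(1)}/F$. Its kernel lies in $\C{F}$
and has corank at most two in $F$. \qed

\subsection*{Feedback invariance of the conditions}
The argument is standard, compare \citet{GKS22}. A feedback preserves $D_1$ and
replaces $a$ by $\tilde a=a+\beta$ with $\beta\in D_1$. We have
$[\beta,B]\subset B$ for every involutive distribution $B\supset D_1$. Hence
$D_1,\dots,D_{r+1}$ are unchanged, and by induction
$\Ad_{\tilde a}^ib_p\equiv\Ad_a^ib_p\bmod D_i$ for $i\leq r$. So the same $b_p$
gives the same $\Delta_0$, $\Delta_1$ and $F_k$. For the same reason, the $G_i$
and $F_1+[a,F_2]$ are unchanged. Finally, $\beta\in F_k$ implies
$[\beta,\C{F_k}]\subset F_k$, so \eqref{eq:compF} is preserved.

\end{document}
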